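# On the fourth power of the zeta-function and the error term in the divisor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta(x)$ be the error term in the Dirichlet divisor problem. We prove that, for $k=2,3,4$ and some $c>0$,
$$\int_1^T\Delta^k(t)|\zeta(\tfrac12+it)|^4\,dt=T^{1+k/4}\mathcal P_k(\log T)+O(T^{1+k/4-c}),$$
where $\mathcal P_k$ is an explicit polynomial of degree four. These are the first cases of a conjecture of Ivić to go beyond the square of the zeta-function. For larger $k$ we deduce the formula from the conjectured bound for $\Delta(x)$. The principal step is a power saving for $\int_T^{2T}|\zeta(\frac12+it)|^4e^{2\pi i\alpha\sqrt t}\,dt$, an integral for which the usual spectral estimates give only the trivial bound.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$, let $\gamma$ be Euler's constant, and put
$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),$$
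$$E(T)=\int_0^T|\zeta(\tfrac12+it)|^2dt-T\Big(\log\frac T{2\pi}+2\gamma-1\Big).$$
The relation between the divisor problem and the size of $\zeta(s)$ on the critical line is measured by
$$J_{k,m}(T)=\int_1^T\Delta^k(t)|\zeta(\tfrac12+it)|^{2m}dt .$$
Following earlier work of Ivić [10], Ivić and Zhai [13] evaluated $J_{k,1}(T)$ asymptotically for $2\le k\le8$. Ivić [11] then conjectured that
$$J_{k,m}(T)=T^{1+k/4}\mathcal P_{k,m}(\log T)+O(T^{1+k/4-c(k,m)})\qquad(k\ge2),\tag{1.1}$$
with $c(k,m)>0$ and $\deg\mathcal P_{k,m}=m^2$.

Besides $m=1$, the only case in which the $2m$-th moment of $\zeta(\frac12+it)$ is known is $m=2$. Here Ivić obtained the upper bounds
$$T^{41/32},\qquad T^{25/16},\qquad T^{59/32},\qquad T^{17/8}\tag{1.2}$$
for $k=1,2,3,4$ respectively, up to powers of $\log T$. These are the estimates recorded in Zhai's recent survey [23, §2.3]. Each exceeds $T^{1+k/4}$ by a power of $T$.

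There is a specific obstacle at $m=2$. On $[T,2T]$ the leading terms of Voronoï's series for $\Delta(t)$ have wavelength about $T^{1/2}$. The method of [13] is integration by parts, which succeeds because $E(t)$ is much smaller than this. The error term in the fourth moment, on the other hand, is $\Omega(T^{1/2})$ (see [19]). Its mean square bound gives only $O(T^{1+\varepsilon})$ for the integral of $|\zeta(\frac12+it)|^4e(\alpha\sqrt t)$. We shall obtain cancellation in this integral by working directly with pairs of fractions.

Throughout, $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\varepsilon$ and $k$.

## 2. Statement of results

**THEOREM 1.** *There is an absolute constant $C$ with the following property. Let $T\ge2$, $P\ge T^\varepsilon$ and $1/P\le|\alpha|\le P$. Let $w$ be smooth and supported in $[1,2]$, with $w^{(j)}\ll_jP^j$ for all $j\ge0$. Then*
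$$\int w(t/T)|\zeta(\tfrac12+it)|^4e(\alpha\sqrt t)\,dt\ll P^CT^{1-1/300}.$$

Let $T\mathcal P(\log T)$ be the main term in the fourth moment, so that $\mathcal P$ has degree four and leading coefficient $1/(2\pi^2)$. Put
$$M_k=(\pi\sqrt8)^{-k}\sum_{\epsilon_1,\dots,\epsilon_k=\pm1}\cos\Big(\frac\pi4\sum_i\epsilon_i\Big)\sum_{\epsilon_1\sqrt{n_1}+\dots+\epsilon_k\sqrt{n_k}=0}\ \prod_{i=1}^k\frac{d(n_i)}{n_i^{3/4}}.\tag{2.1}$$
Then $C_k=M_k/(1+k/4)$ is the constant in the $k$-th moment of $\Delta(t)$; see [21], [22]. We have $M_1=0$ and $M_2,M_3,M_4>0$.

**THEOREM 2.** *There is a constant $c>0$ such that, for $k=1,2,3,4$,*
$$\int_1^T\Delta^k(t)|\zeta(\tfrac12+it)|^4dt=M_k\int_1^Tt^{k/4}(\mathcal P+\mathcal P')(\log t)\,dt+O(T^{1+k/4-c}).\tag{2.2}$$
*In particular, (1.1) holds for $m=2$ and $k=2,3,4$.*

This improves all four bounds (1.2). For example,
$$\int_1^T\Delta^2(t)|\zeta(\tfrac12+it)|^4dt\sim\frac{\zeta^4(3/2)}{12\pi^4\zeta(3)}\,T^{3/2}\log^4T .$$
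For the remaining $k$, no hypothesis on $\zeta(s)$ is needed.

**THEOREM 3.** *If $\Delta(x)\ll x^{1/4+\varepsilon}$ for every $\varepsilon>0$, then (2.2) holds for every $k$, with some $c=c(k)>0$.*

Heath-Brown [7] showed that $t^{-1/4}\Delta(t)$ has a limiting distribution, with a density $f$. The weight $|\zeta(\frac12+it)|^4$ does not alter it.

**Corollary 1.** *For every bounded continuous function $\varphi$,*
$$\lim_{T\to\infty}\frac{2\pi^2}{T\log^4T}\int_1^T\varphi\big(t^{-1/4}\Delta(t)\big)|\zeta(\tfrac12+it)|^4dt=\int_{-\infty}^\infty\varphi(u)f(u)\,du .$$

**Remark 1.** In the proof of Theorem 1 the integral becomes a sum over pairs of nearby fractions. We map many Farey arcs onto one interval by unimodular substitutions. Every arc then presents the same set of fractions, so that the kernels belonging to different arcs can be added together. The fourth power trace of the resulting operator detects cancellation among them.

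Farey arcs and unimodular substitutions are basic to the methods of Jutila [16] and Bombieri–Iwaniec [2]. Traces of powers were used for Dirichlet polynomials by Guth–Maynard [5]. Step 5 of the proof adapts the fourth power argument of Carleson–Sjölin [3].

**Remark 2.** One range in the proof of Theorem 2 uses the sixth moment bound from the recent preprint of de Faveri and Pandey [4]. Theorem 1 does not depend on it. We have not tried to optimize $c$ or the number $1/300$. Our large value estimates do not give (2.2) unconditionally for $k\ge5$.

## 3. The necessary lemmas

For $y\ge1$ let
$$\Delta_y(t)=\frac{t^{1/4}}{\pi\sqrt2}\sum_{n\le y}d(n)n^{-3/4}\cos(4\pi\sqrt{nt}-\tfrac\pi4).$$

**LEMMA 1.** *We have $\Delta(t)=\Delta_y(t)+O(t^{1/2+\varepsilon}y^{-1/2})$ for $1\le y\ll t$, and $\Delta(t)\ll t^{131/416+\varepsilon}$.*

See [9, Chapter 3] and Huxley [8].

For a set $\mathcal E$ write $\mu(\mathcal E)=\int_{\mathcal E}|\zeta(\frac12+it)|^4dt$.

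**LEMMA 2.** *We have $\mu([0,T])=T\mathcal P(\log T)+O(T^{2/3+\varepsilon})$. If $\mathcal E\subset[T,2T]$ is covered by $R$ intervals of length at most $T^{1/2}$, then*
$$\mu(\mathcal E)\ll(RT)^{2/3}T^\varepsilon.\tag{3.1}$$

The first assertion is in [12]. Iwaniec [14] proved that $R$ disjoint intervals in $[T,2T]$ of length $T_0$, where $T^{1/2}<T_0\le T$, have total $\mu$-measure $\ll(RT_0+R^{1/2}T_0^{-1/2}T)T^\varepsilon$. For $R<T^{1/2}$ the choice $T_0=T^{2/3}R^{-1/3}$ gives (3.1). For larger $R$ it follows from the first assertion.

**LEMMA 3.** *For $1\le H\le\frac12T^{1/2}$ we have*
$$\int_T^{2T}(E(t+H)-E(t))^2dt\ll T^{1+\varepsilon}H.$$

This is due to Jutila [15].

**LEMMA 4.** *There is a constant $c_0$ with $0<c_0\le1/10$ such that*
$$\int_0^T|\zeta(\tfrac12+it)|^6dt\ll T^{5/4-c_0}.$$

This is a qualitative form of [4, Theorem 1.1], which improves the exponent $5/4$ coming from Heath-Brown's twelfth moment [6].

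**LEMMA 5.** *For $\vartheta>0$, the number of quadruples of integers $n_i\asymp N$ with*
$$|\sqrt{n_1}-\sqrt{n_2}+\sqrt{n_3}-\sqrt{n_4}|\le\vartheta\sqrt N$$
*is $\ll N^\varepsilon(N^2+\vartheta N^4)$. Equivalently, for $|a_n|\le1$ and $X>0$,*
$$\int_0^X\Big|\sum_{n\asymp N}a_ne(s\sqrt n)\Big|^4ds\ll N^\varepsilon(XN^2+N^{7/2}).$$

Robert and Sargos [20] prove this for $N<n_i\le2N$. Minkowski's inequality extends the second form, and hence the first, to $n\asymp N$.

**LEMMA 6.** *Let $G(s)=(1-4s^2)e^{s^2}$. For $T\le t\le2T$,*
$$|\zeta(\tfrac12+it)|^2=\sum_{a,b\ge1}\frac{(a/b)^{it}}{\sqrt{ab}}\cdot\frac1{\pi i}\int_{(2)}\Big(\frac t{2\pi ab}\Big)^sG(s)\frac{ds}s+O(T^{-2/3}).$$

This is the approximate functional equation of [17, Lemma 1].

**LEMMA 7.** *If the points $x_r$ are $\vartheta$-spaced and $F$ is continuously differentiable, then*
$$\sum_r|F(x_r)|^2\ll\vartheta^{-1}\int|F|^2+\int|FF'|,$$
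*the integrals being over the $\vartheta/2$-neighbourhood of the points.*

This is Gallagher's inequality [18, Chapter 1].

Finally we describe a dissection of the line. Let $S\ge2$ be an integer. To integers $p,q,p',q'$ with
$$pq'-p'q=\pm1,\qquad1\le q'<S\le q$$
attach the map $g(x)=(p+p'x)/(q+q'x)$. We call the image of $(0,1)$ a *cell of order $S$ and denominator $q$*, and denote it also by $g$. Its length is $\asymp q^{-2}$. If $x\in(0,1)$ is a reduced fraction with denominator $l$, then $g(x)$ has numerator $l(p+p'x)$ and denominator $l(q+q'x)$ in lowest terms.

**LEMMA 8.** *The cells of order $S$ are disjoint and contain no integers. Let $Y\ge1$. In any unit interval, the number of reduced fractions with denominator in $(2YS,L]$ that lie in no cell of denominator less than $YS$ is $\ll L^2/Y+S^2$.*

*Proof.* Fix $p'/q'$ and the sign. The admissible $(p,q)$ form a progression with difference $(p',q')$. Its first term gives the mediant of $p'/q'$ and one of its neighbours in the Farey sequence of order $S-1$. So the corresponding cells, with their endpoints, tile the interval between that mediant and $p'/q'$. This proves the first assertion.

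A fraction of the kind to be counted is not an endpoint of a cell with $q<YS$. It therefore lies within $1/(q'YS)$ of some $p'/q'$. The fractions are $L^{-2}$-spaced, so their number is
$$\ll\sum_{q'<S}q'\Big(\frac{L^2}{q'YS}+1\Big)\ll\frac{L^2}Y+S^2.\qquad\square$$

## 4. Proof of Theorem 1

By conjugation we may take $\alpha>0$. We may also assume that $P$ is at most a sufficiently small absolute power of $T$, since otherwise the theorem is trivial for large $C$.

In this section $A\lesssim B$ means $A\ll P^{O(1)}B$ with an absolute exponent. This absorbs logarithms and divisor functions. A quantity is *negligible* if it is $O_j(T^{-j})$ for every $j$, and negligible terms are omitted. A function is *tame* if it is supported in a fixed compact set and its derivatives of order $j$ are $\ll_jP^{O(j+1)}$.

By Mellin inversion, a tame function $V(x)$ on $(0,\infty)$ is, up to a negligible error, a superposition of the functions $x^{i\tau}$ with $\tau\lesssim1$ and total weight $\lesssim1$. Put
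$$\delta=\frac1{300},\qquad K=\alpha T^{1/2},\qquad U=\frac KT.$$

**Step 1. Reduction to pairs of fractions.** Apply Lemma 6 to both factors $|\zeta(\frac12+it)|^2$. The error terms contribute $O(T^{1/3+\varepsilon})$. Summation over the greatest common divisor of $a$ and $b$ leaves coprime pairs and introduces a factor $\zeta(1+2s)$.

Insert a smooth dyadic partition in $ab$. The parts with $ab\gg TP$ are negligible. In the others, move the line of integration to $\Re s=1/\log T$ and truncate it at $|\Im s|\le P$. It then suffices to prove
$$\sum_{\xi_1,\xi_2}V_1\Big(\frac{a_1b_1}{N_1}\Big)V_2\Big(\frac{a_2b_2}{N_2}\Big)\int w\Big(\frac tT\Big)e(\alpha\sqrt t)\Big(\frac{\xi_2}{\xi_1}\Big)^{it}dt\lesssim XT^{1-\delta}.\tag{4.1}$$
Here $\xi_i=a_i/b_i$ runs over positive reduced fractions, $N_i\ll TP$ and $X=(N_1N_2)^{1/2}$. The functions $w,V_1,V_2$ are tame on $(0,\infty)$, and $w$ is supported in $[1,2]$. The substitution $(\xi_1,\xi_2)\mapsto(1/\xi_2,1/\xi_1)$ allows us to assume $N_1\le N_2$.

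Let $u=\log(\xi_1/\xi_2)$. The phase $2\pi\alpha\sqrt t-ut$ is stationary at $\sqrt t=\pi\alpha/u$. By stationary phase [1, §8], the integral in (4.1) equals $TK^{-1/2}e(\beta/u)$ times a tame function of $u/U$ supported in $[2,4]$, where $\beta=\frac\pi2\alpha^2=\frac\pi2KU$. Set
$$z=2\tanh\frac u2=\frac{2(\xi_1-\xi_2)}{\xi_1+\xi_2}.$$
Since $1/z-1/u$ is analytic at $u=0$, the integral also has the form $TK^{-1/2}\omega(z/U)e(\beta/z)$, with $\omega$ tame and supported in $[1,5]$. So we have to show that
$$\sum_{\xi_1,\xi_2}V_1\Big(\frac{a_1b_1}{N_1}\Big)V_2\Big(\frac{a_2b_2}{N_2}\Big)\omega\Big(\frac zU\Big)e\Big(\frac\beta z\Big)\lesssim XT^{1/4-\delta}.\tag{4.2}$$

The numbers $\log\xi_i$ that occur are $\gg1/N_i$-spaced. Restrict $\xi_i$ to arbitrary sets $\mathcal A_i$, and apply Cauchy's inequality and the mean value theorem for exponential polynomials in (4.1). This shows that the corresponding part of the sum in (4.2) is
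$$\lesssim T^{1/4}(|\mathcal A_1||\mathcal A_2|)^{1/2}.\tag{4.3}$$

Inverting both fractions changes the sign of $z$. We therefore allow $\beta$ to have either sign and $\omega$ to be supported in $\pm[1,5]$. It is then enough to bound the part $\Sigma(\rho)$ of (4.2) with $\rho\le\xi_1<2\rho$, where $\rho\ge1$ is a power of two.

**Step 2. A direct estimate.** We claim that
$$\Sigma(\rho)\lesssim X+T^{-1/2}X^2/\rho.\tag{4.4}$$
Möbius inversion removes the coprimality conditions, replacing $N_i$ by $N_i/e_i^2$ and $X$ by $X/(e_1e_2)$. Summation of (4.4) over $e_1,e_2$ costs only logarithms, so we may ignore these conditions.

Fix $b_1,b_2$ and $a_1b_2-a_2b_1=rh$, where $r=(b_1,b_2)$. Then
$$|h|\asymp UX/r,\qquad m:=b_1b_2/r^2\asymp M:=X/(\rho r^2).$$
The pairs $(a_1,a_2)$ form a progression of length $r\rho$ and difference $(b_1,b_2)/r$. Along it $\beta/z$ is linear with difference $\beta m/h$, and the weights have total variation $\lesssim1$. The sum over the progression is thus $\lesssim\min(r\rho,\|\vartheta m\|^{-1})$, where $\vartheta=|\beta/h|\asymp Kr/X$. Treating the cases of small $M\vartheta$ and of $M\vartheta\gg1$ separately, we find
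$$\sum_{m\asymp M}\min(r\rho,\|\vartheta m\|^{-1})\lesssim M\vartheta r\rho+M+\frac1\vartheta\ll K+\frac X\rho+\frac XK.$$
Summation over $h$ and $r$ gives (4.4).

The bound (4.4) is sufficient when $X\le\rho T^{3/4-\delta}$. Hence we may assume
$$\rho\lesssim T^{1/4+\delta},\qquad N_2\ge\rho T^{3/4-\delta},\qquad N_1\gtrsim\rho T^{1/2-2\delta}.\tag{4.5}$$

**Step 3. Transfer to one interval.** Let $Y\asymp T^{2\delta}$ be a power of two, and divide $[\rho,2\rho]$ into cells of order $Y^2$. We have $b_1^2\asymp N_1/\rho$. By Lemma 8 and (4.5), only $O(N_1/Y)$ of the $\xi_1$ lie outside the cells with denominator less than $Y^3$. By (4.3) their contribution is acceptable.

We may therefore restrict $\xi_1$ to the set $\mathcal G$ of cells with $q_0\le q<2q_0$ and a fixed sign of $pq'-p'q$, where $Y^2\le q_0<Y^3$. Put
$$R=\rho q_0^2,\qquad N=T/R,\qquad\sigma=RU=K/N,\qquad L_i=(N_i/R)^{1/2}.$$
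Then $|\mathcal G|\ll R$ and $X=RL_1L_2$. Moreover
$$Y^4\le R\lesssim T^{1/4+13\delta},\qquad 1\le L_i^2\lesssim N,\qquad L_2^2\gg T^{3/4-13\delta}.\tag{4.6}$$
In particular $\sigma\lesssim T^{-1/5}$, while $K\sigma=\sigma^2N=\alpha^2R$ exceeds a fixed positive power of $T$.

For $g\in\mathcal G$ let
$$Q_g(x,y)=\tfrac12\big((p+p'x)(q+q'y)+(p+p'y)(q+q'x)\big),\qquad Q_g(x)=Q_g(x,x).$$
The coefficients of $Q_g$ are $O(R)$, and $Q_g(x,y)\asymp R$ on $[-\frac14,\frac54]^2$. Write $\xi_1=g(x)$ with $0<x<1$. Since $\xi_2-\xi_1\ll\rho U=\sigma q_0^{-2}$, we have $\xi_2=g(y)$ with $x-y\ll\sigma$. If $l_1,l_2$ are the denominators of $x,y$, then
$$z=\pm\frac{x-y}{Q_g(x,y)},\qquad a_1b_1=l_1^2Q_g(x),\qquad a_2b_2=l_2^2Q_g(y).$$
Thus $l_i\asymp L_i$ and $|x-y|\asymp\sigma$.

Next divide the interval $[-1,2]$, which contains $y$, into cells of order $S=\lceil N^{1/4}\rceil$. Note that $Y^2S^2\ll T^{1/2}$. By Lemma 8 and (4.6), only $O(L_2^2/Y)$ of the $y$ lie outside the cells with denominator less than $YS$. Applying (4.3) for each $g\in\mathcal G$, we see that they contribute $\lesssim RT^{1/4}L_1L_2Y^{-1/2}$, which is acceptable. So we may restrict $y$ to a set $\mathcal H$ of cells with $q_1\le q<2q_1$, where
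$$N^{1/2}\le q_1^2\ll T^{1/2}.\tag{4.7}$$

Insert redundant smooth cutoffs in $l_1/L_1$ and $l_2/L_2$, and separate the variables in $V_1,V_2$ by Mellin inversion. What remains to be estimated is
$$\Sigma_0=\sum_xc_1(x)F(x),\qquad F(x)=\sum_yc_2(y)B(x,y),\qquad B=\sum_{g\in\mathcal G}B_g.$$
The ingredients are as follows.

- The variable $x$ runs over the fractions in $(0,1)$ with $l_1\asymp L_1$, and $c_1(x)\ll1$.
- The variable $y$ runs over the fractions in the cells of $\mathcal H$, and $c_2(y)=V(l_2/L_2)$ with $V$ tame on $(0,\infty)$.
- After a possible change of the sign of $\beta$,
$$B_g(x,y)=A_g\Big(x,\frac{x-y}\sigma\Big)\,e\Big(\frac{\beta Q_g(x,y)}{x-y}\Big),$$
where the $A_g(x,v)$ are uniformly tame and supported in $-\frac18\le x\le\frac98$, $|v|\asymp1$, with $v$ of one fixed sign.

The essential point is that $c_1$ and $c_2$ do not depend on $g$.

**Step 4. Localization in position and frequency.** We regard $B$ as an integral operator on $L^2(\mathbb R)$. Choose a smooth $\phi$, supported in $[-1,1]$, with $\sum_j\phi(\nu-j)=1$. For $h\in\mathcal H$ and $j\in\mathbb Z$ put
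$$\Theta_h(\nu)=\sum_{y\in h}c_2(y)e(-\nu y),\qquad f_{h,j}(y)=\int\phi\Big(\frac\nu K-j\Big)\Theta_h(\nu)e(\nu y)\,d\nu .$$
The function $f_{h,j}$ is negligible, and decays rapidly, at distances greater than $P/K$ from the cell $h$. Let $F_{i,j}$ be the sum of $f_{h,j}$ over the $h$ whose left endpoint lies in $[i\sigma,(i+1)\sigma)$. There are $O(\sigma q_1^2)$ such cells, each of length at most $\sigma$. By Fourier inversion, $F=\sum_{i,j}BF_{i,j}$.

The $y$-derivative of the phase of $B_g$ is $\beta Q_g(x)/(x-y)^2$, of modulus $\asymp N$. Since $N\sigma=K$, integration by parts allows us to discard all $j$ except those with $|j|K\asymp N$.

For fixed $u=x-y$, the phase of $B_g(x,x-u)$ is a quadratic polynomial in $x$ with coefficients $O(K)$. Hence, up to negligible errors, $BF_{i,j}$ has Fourier transform supported within $O(KP)$ of $jK$. The function itself is supported, in the same sense, within $O(\sigma)$ of $i\sigma$. Consequently
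$$\|F\|_2^2\lesssim\sum_{i,j}\|BF_{i,j}\|_2^2,\qquad\|F'\|_2\ll N\|F\|_2 .$$
The sum $\sum\|BF_{i,j}\|_2^2$ is the integral of the kernel of $B^*B$ against $\sum\overline{F_{i,j}(y)}F_{i,j}(y')$. By Cauchy's inequality it is at most
$$\|B^*B\|_{HS}\Big(\sum_{i,j,i',j'}|\langle F_{i,j},F_{i',j'}\rangle|^2\Big)^{1/2},$$
where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. The inner products are negligible unless $i-i'$ and $j-j'$ are bounded.

The points $x$ are $\gg L_1^{-2}$-spaced, and $L_1^2\lesssim N$. So Cauchy's inequality and Lemma 7 give $|\Sigma_0|^2\lesssim L_1^2N\|F\|_2^2$. Altogether,
$$|\Sigma_0|^4\lesssim L_1^4N^2\,\|B^*B\|_{HS}^2\sum_{i,j}\|F_{i,j}\|_2^4.\tag{4.8}$$

**Step 5. The sum over $i,j$.** We shall prove
$$\sum_{i,j}\|F_{i,j}\|_2^4\lesssim K^2L_2^4.\tag{4.9}$$
By (4.7), the cells of $\mathcal H$ have length $\gtrsim1/K$. So each $f_{h,j}$ has a non-negligible inner product with only $\lesssim1$ of the $f_{h',j}$. This and two applications of Cauchy's inequality give
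$$\sum_{i,j}\|F_{i,j}\|_2^4\lesssim\sigma q_1^2\sum_{h,j}\|f_{h,j}\|_2^4\ll\sigma q_1^2K\sum_{h\in\mathcal H}\int_{|\nu|\asymp N}|\Theta_h(\nu)|^4d\nu.\tag{4.10}$$

Put $\Lambda=N/q_1^2$ and $M=L_2^2/q_1^2$. Then $1\le M\lesssim\Lambda\le q_1^2$. If $h$ has entries $p,q,p',q'$ and $\theta=q'/q$, then
$$h(x)=\frac pq\pm\frac x{q^2(1+\theta x)}.$$
When $x$ has denominator $l$, the denominator of $h(x)$ is $ql(1+\theta x)$. Thus the relevant $x$ belong to a fixed $\gg1/M$-spaced set $\mathcal F\subset(0,1)$.

Apply Mellin inversion to $V$ and substitute $\nu=\mp q^2\lambda$. Up to a factor of modulus one, $\Theta_h(\nu)$ is replaced by
$$\sum_{x\in\mathcal F}\big(l(1+\theta x)\big)^{i\tau}e\Big(\frac{\lambda x}{1+\theta x}\Big),\qquad|\lambda|\asymp\Lambda,\quad\tau\lesssim1 .$$
The values of $\theta$ are $\gg q_1^{-2}$-spaced, and each arises from $O(1)$ cells. The $\theta$-derivative of this sum is $\Lambda$ times a sum of the same kind, with different smooth amplitudes. We apply Lemma 7 in $\theta$ to the square of the sum, followed by Hölder's inequality. Since $\Lambda\le q_1^2$, the sum of integrals in (4.10) is
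$$\lesssim q_1^4\Lambda\,\sup\iint\Big|\sum_{x\in\mathcal F}a_x(v,\theta)\,e\Big(\frac{\Lambda vx}{1+\theta x}\Big)\Big|^4dv\,d\theta.\tag{4.11}$$
The supremum is over uniformly tame $a_x$ supported in $|v|\asymp1$, $-\frac12\le\theta\le2$.

Expand the fourth power. The phase is $\Lambda v\psi(\theta)$, where
$$\psi=z_1+z_2-z_3-z_4,\qquad z_i=\frac{x_i}{1+\theta x_i}.$$
Let $D=|x_1+x_2-x_3-x_4|+|x_1x_2-x_3x_4|$. As $z_1+z_2$ is a rational function of $x_1+x_2$, $x_1x_2$ and $\theta$ with denominator $\asymp1$, we have $\psi^{(r)}\ll_rD$ for all $r\ge0$.

In the other direction, $\psi'=-(z_1^2+z_2^2-z_3^2-z_4^2)$. So the elementary symmetric functions of $(z_1,z_2)$ and of $(z_3,z_4)$ differ by $O(|\psi|+|\psi'|)$. Since $x_i=z_i/(1-\theta z_i)$, it follows that $D\ll|\psi|+|\psi'|$.

The gradient of the phase therefore has size $\asymp\Lambda D$, and the integral is negligible unless $D\lesssim1/\Lambda\lesssim1/M$. In that case
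$$(x_1-x_3)(x_1-x_4)=x_1(x_1+x_2-x_3-x_4)-(x_1x_2-x_3x_4)\lesssim1/M .$$
For each $x_1$ there are $\lesssim M$ such pairs $(x_3,x_4)$, and then $\lesssim1$ choices of $x_2$. So the double integral in (4.11) is $\lesssim M^2$. Hence (4.10) is
$$\lesssim\sigma Kq_1^6\Lambda M^2=\sigma KNL_2^4=K^2L_2^4,$$
which is (4.9).

**Step 6. The trace.** With $Z=1+R^2/K$, we shall prove
$$\|B^*B\|_{HS}^2\lesssim\sigma^3\frac ZK\Big(R^2+\frac ZKR^4\Big).\tag{4.12}$$
The left side is the sum over $g_1,\dots,g_4\in\mathcal G$ of
$$I=\int B_{g_1}(x,y)\overline{B_{g_2}(x',y)}B_{g_3}(x',y')\overline{B_{g_4}(x,y')}\,dx\,dx'\,dy\,dy'.$$
Introduce variables $s,u,v$ by
$$x-y=\sigma su,\quad x'-y'=\sigma s(1-u),\quad x'-y=\sigma sv,\quad x-y'=\sigma s(1-v).$$
On the support of the integrand, $|s|$, $u$, $1-u$, $v$ and $1-v$ are all $\asymp1$. The Jacobian is $\sigma^3s^2$, and the amplitude is tame in $(x,s,u,v)$.

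Expand each $Q_{g_i}$ about $(x,x)$ and put $r_i=(Q_{g_i}(x)/R)^{1/2}\asymp1$. The phase is exactly
$$\pm\frac{\pi K}{2s}\Phi+\Psi_0+s\Psi_1,\qquad\Phi=\frac{r_1^2}u+\frac{r_3^2}{1-u}-\frac{r_2^2}v-\frac{r_4^2}{1-v}.$$
Here $\Psi_0$ and $\Psi_1$ come from the terms of degree one and two in the expansion, and do not depend on $s$. Together with their derivatives they are $\lesssim R$ and $\lesssim R\sigma\lesssim R^2/K$ respectively.

With $u_0=r_1/(r_1+r_3)$ we have
$$\frac{r_1^2}u+\frac{r_3^2}{1-u}=(r_1+r_3)^2\Big(1+\frac{(u-u_0)^2}{u(1-u)}\Big),\tag{4.13}$$
and similarly in $v$, with $v_0=r_2/(r_2+r_4)$.

Fix $x$, and let $d_0=P^{C_1}(Z/K)^{1/2}$ with $C_1$ a large constant. Then $Kd_0\ge P^{C_1}R$ and $Kd_0^2\ge P^{2C_1}$. On a range $|u-u_0|\asymp d\ge d_0$, the $u$-derivative of the phase is $\gg Kd$ in modulus, and the higher derivatives are $O(K)$. A smooth dyadic partition and repeated integration by parts show that these ranges are negligible. The same holds for $v$.

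We may thus insert smooth cutoffs, independent of $s$, that restrict to $u-u_0\ll d_0$ and $v-v_0\ll d_0$. The integral over $s$ is negligible unless $K\Phi\lesssim Z$. By (4.13) this requires $r_1-r_2+r_3-r_4\lesssim Z/K$. Therefore
$$I\lesssim\sigma^3\frac ZK\operatorname{meas}\Big\{x\in[-\tfrac18,\tfrac98]:\ r_1-r_2+r_3-r_4\lesssim\frac ZK\Big\}.\tag{4.14}$$

We now use the condition $pq'-p'q=\pm1$. If $\theta_g$ is the mean of $p'/p$ and $q'/q$, it gives
$$Q_g(x)=pq\Big((1+\theta_gx)^2-\frac{x^2}{4p^2q^2}\Big).$$
Let $n_i\asymp R$ be the value of $pq$ for $g_i$. Then
$$r_1-r_2+r_3-r_4=\Omega+\Omega_1x+O(R^{-2}),\qquad\Omega=\frac{\sqrt{n_1}-\sqrt{n_2}+\sqrt{n_3}-\sqrt{n_4}}{\sqrt R},$$
where $\Omega_1$ is independent of $x$. Whatever the value of $\Omega_1$, the measure in (4.14) is
$$\lesssim\min\big(1,(Z/K+R^{-2})|\Omega|^{-1}\big).$$
Each integer $n$ is the value of $pq$ for at most $d(n)$ elements of $\mathcal G$. So Lemma 5, applied to dyadic ranges of $|\Omega|$, bounds the sum of these measures by $\lesssim R^2+(Z/K+R^{-2})R^4$. This proves (4.12).

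**Step 7. Conclusion.** Insert (4.9) and (4.12) in (4.8). Since $N^2\sigma^3K=\alpha^4TR$ and $X=RL_1L_2$, we obtain
$$|\Sigma_0|^4\lesssim X^4T\cdot RZ\Big(\frac1{R^2}+\frac ZK\Big)\ll X^4T\Big(\frac1R+\frac RK+\frac{R^5}{K^3}\Big).$$
By (4.6), the last bracket is $\lesssim T^{-8\delta}+T^{-1/4+65\delta}\ll T^{-8\delta}$. This establishes (4.2), and with it Theorem 1. $\square$

## 5. Proof of Theorem 2

We work on $[T,2T]$ and sum over dyadic ranges at the end. Let $\eta_0=1/(300(C+1))$. Take $P=T^{\eta_0}$ in Theorem 1, and use Lemma 2 on the two intervals of length $T/P$ needed to smooth the endpoints. For any fixed $k$ we get
$$\int_T^{2T}t^{k/4}e(\alpha\sqrt t)\,d\mu(t)\ll T^{1+k/4-\eta_0+\varepsilon}\qquad(T^{-\eta_0}\le|\alpha|\le T^{\eta_0}).\tag{5.1}$$

Let $y=T^\eta$ with $\eta=2^{-k-1}\eta_0$. The function $t^{-k/4}\Delta_y^k(t)$ is a linear combination of exponentials $e(\alpha\sqrt t)$ with $\alpha=2\sum_i\pm\sqrt{n_i}$. The moduli of the coefficients have sum $O(y^k)$. Each such $\alpha$ is an algebraic integer of degree at most $2^k$ whose conjugates are $O(y^{1/2})$. Taking the norm, we see that either $\alpha=0$ or $|\alpha|\gg y^{-2^k}$. So (5.1) applies to every term with $\alpha\ne0$.

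The terms with $\alpha=0$ give the series (2.1) truncated to $n_i\le y$. This equals $M_k+O(y^{-1/2+\varepsilon})$ by [22, Lemma 3.1]. Lemma 2 and integration by parts now yield, for every fixed $k$,
$$\int_T^{2T}\Delta_y^k\,d\mu=M_k\int_T^{2T}t^{k/4}(\mathcal P+\mathcal P')(\log t)\,dt+O(T^{1+k/4-\eta/3}).\tag{5.2}$$
The same argument applies with any smaller fixed $\eta>0$.

We shall show that for each such $\eta$ there is a $c>0$ with
$$\int_T^{2T}|\Delta-\Delta_y|^4d\mu\ll T^{2-c}.\tag{5.3}$$
Theorem 2 follows from (5.2) and (5.3), with $\eta=\eta_0/32$, by Hölder's inequality.

Put $c_1=\min(\eta,c_0)/40$. The points at which $|\Delta-\Delta_y|\le T^{1/4-c_1}$ make an acceptable contribution to (5.3). Consider those at which $|\Delta-\Delta_y|\asymp WT^{1/4}$. By Lemma 1 we may assume
$$T^{-c_1}\le W\ll T^{27/416+\varepsilon}.$$
Apply the first part of Lemma 1 with truncation point $T^{1/2+\varepsilon}W^{-2}$. At each of these points, one of $O(\log T)$ sums
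$$S(s)=\sum_{N<n\le N'}d(n)n^{-3/4}e(s\sqrt n),\qquad y\le N\le T^{1/2+\varepsilon}W^{-2},\quad N'\le2N,$$
satisfies $|S(2\sqrt t)|\gg W/\log T$. Fix $W$ and $N$, and let $\mathcal E\subset[T,2T]$ be the set where this inequality holds. It is enough to show that
$$W^4\mu(\mathcal E)\ll T^{1-c}\tag{5.4}$$
for some $c>0$.

Divide $[T,2T]$ into intervals of length $H=(T/N)^{1/2}$, and let $R$ now denote the number that meet $\mathcal E$. By (3.1), the bound (5.4) follows whenever
$$RW^6\ll T^{1/2-c}\tag{5.5}$$
for some $c>0$. There are $\gg R$ points $s_r\ll T^{1/2}$, spaced $\gg N^{-1/2}$ apart, with $|S(s_r)|\gg W/\log T$. Lemma 7, applied to $S^2$, and Lemma 5 give
$$RW^4\ll T^\varepsilon(T^{1/2}N^{-1/2}+N).\tag{5.6}$$

**Case 1.** $W\le T^{c_1}$ and $N\le T^{1/2-c_0}$.

Since $N\ge T^\eta$, (5.6) gives
$$RW^6\ll T^{1/2+2c_1+\varepsilon}(T^{-\eta/2}+T^{-c_0}),$$
and (5.5) holds.

**Case 2.** $W\le T^{c_1}$ and $N>T^{1/2-c_0}$.

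Now $H\le T^{1/4+c_0/2}$, and (5.6) gives $R\ll T^{1/2+6c_1+\varepsilon}$. If $I$ is one of the $R$ intervals and $t\in I-H$, then
$$\int_I|\zeta(\tfrac12+iu)|^2du\ll H\log T+|E(t+2H)-E(t)|.$$
Average over $t$ and sum over $I$. Cauchy's inequality and Lemma 3 give
$$\int_{\mathcal E}|\zeta(\tfrac12+it)|^2dt\ll T^\varepsilon\big(RH+(RT)^{1/2}\big)\ll T^{3/4+6c_1+c_0/2+\varepsilon}.$$
By Cauchy's inequality and Lemma 4,
$$W^4\mu(\mathcal E)\le W^4\Big(\int_{\mathcal E}|\zeta|^2\Big)^{1/2}\Big(\int_T^{2T}|\zeta|^6\Big)^{1/2}\ll T^{1+7c_1-c_0/4+\varepsilon}.$$
As $7c_1<c_0/4$, this proves (5.4).

**Case 3.** $W>T^{c_1}$.

We use the Halász–Montgomery method, as in [9, Chapter 13]. Choose an integer $q\ge1/(4c_1)$ and put $\varkappa=1/(2^{q+2}-2)$. Van der Corput's process $BA^qB$, applied to $(0,1)$, gives the exponent pair
$$(\kappa,\lambda)=\big(\tfrac12-(q+1)\varkappa,\ \tfrac12+\varkappa\big).$$
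Thus for $s\ne0$,
$$\sum_{N<n\le N'}e(s\sqrt n)\ll N^{1/2}|s|^{-1}+(|s|N^{-1/2})^\kappa N^\lambda .$$
Suppose that $R_0$ of the points $s_r$ lie in an interval of length $s_0$. The Halász–Montgomery inequality gives
$$R_0^2W^2\ll T^\varepsilon N^{-1/2}\big(R_0N+R_0^2(s_0N^{-1/2})^\kappa N^\lambda\big).$$
With $s_0=N^{1/2}(T^{-2\varepsilon}W^2N^{-\varkappa})^{1/\kappa}$, it follows that $R_0\ll T^\varepsilon N^{1/2}W^{-2}$. All the $s_r$ are covered by $O(1+T^{1/2}/s_0)$ such intervals, so
$$RW^6\ll T^\varepsilon\Big(N^{1/2}W^4+T^{1/2}\big(NW^{-4(q+1)}\big)^{\varkappa/\kappa}\Big).$$
The first term is $\ll T^{1/4+\varepsilon}W^3\ll T^{185/416+\varepsilon}$. In the second, $W^{4(q+1)}\ge T$ and $N\le T^{1/2}$. Hence (5.5) holds.

This proves (5.3), and therefore Theorem 2. $\square$

## 6. Proofs of Theorem 3 and Corollary 1

Assume that $\Delta(x)\ll x^{1/4+\varepsilon}$, and fix $k\ge5$. Choose $\eta$ so small that (5.2) holds for the exponents $k$ and $2k-2$. Then
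$$\int_T^{2T}(|\Delta|+|\Delta_y|)^{2k-2}d\mu\ll T^{1+(k-1)/2+\varepsilon}.$$
By (5.3) and Cauchy's inequality,
$$\int_T^{2T}|\Delta-\Delta_y|^2d\mu\ll T^{3/2-c/2+\varepsilon}.\tag{6.1}$$
Since $|\Delta^k-\Delta_y^k|\le k|\Delta-\Delta_y|(|\Delta|+|\Delta_y|)^{k-1}$, we conclude that
$$\int_T^{2T}|\Delta^k-\Delta_y^k|\,d\mu\ll T^{1+k/4-c/4+\varepsilon}.$$
Together with (5.2), this proves Theorem 3. $\square$

For the corollary, let $\mu_T$ be the restriction of $\mu$ to $[T,2T]$, normalized to have mass one. Fix $y_0\ge1$. The function $t^{-1/4}\Delta_{y_0}(t)$ is a bounded trigonometric polynomial in $\sqrt t$. By (5.1), its moments with respect to $\mu_T$ have the same limits as those with respect to normalized Lebesgue measure. It therefore has the same limiting distribution for both measures.

The computation that gave (5.2) applies equally to $(\Delta_y-\Delta_{y_0})^2$. Combining it with (6.1), which is unconditional, we obtain
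$$\limsup_{T\to\infty}\int t^{-1/2}|\Delta-\Delta_{y_0}|^2d\mu_T\ll\sum_{n>y_0}d^2(n)n^{-3/2}.$$
For Lebesgue measure the corresponding bound is classical. Letting $y_0\to\infty$, we find that the distribution of $t^{-1/4}\Delta(t)$ with respect to $\mu_T$ converges to the one with density $f$. Summation over dyadic ranges gives Corollary 1. $\square$

## References

[1] V. Blomer, R. Khan and M. Young, *Distribution of mass of holomorphic cusp forms*, Duke Math. J. **162** (2013), 2609–2644.

[2] E. Bombieri and H. Iwaniec, *On the order of $\zeta(\frac12+it)$*, Ann. Scuola Norm. Sup. Pisa **13** (1986), 449–472.

[3] L. Carleson and P. Sjölin, *Oscillatory integrals and a multiplier problem for the disc*, Studia Math. **44** (1972), 287–299.

[4] A. de Faveri and M. Pandey, *The sixth moment of the Riemann zeta function*, arXiv:2610.01035.

[5] L. Guth and J. Maynard, *New large value estimates for Dirichlet polynomials*, arXiv:2405.20552.

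[6] D. R. Heath-Brown, *The twelfth power moment of the Riemann zeta-function*, Quart. J. Math. Oxford **29** (1978), 443–462.

[7] D. R. Heath-Brown, *The distribution and moments of the error term in the Dirichlet divisor problem*, Acta Arith. **60** (1992), 389–415.

[8] M. N. Huxley, *Exponential sums and lattice points III*, Proc. London Math. Soc. **87** (2003), 591–609.

[9] A. Ivić, *The Riemann zeta-function*, Wiley, New York, 1985.

[10] A. Ivić, *On some mean value results for the zeta-function and a divisor problem*, arXiv:1406.0604.

[11] A. Ivić, *On some upper bounds for the zeta-function and the Dirichlet divisor problem*, Int. J. Number Theory **12** (2016), 2231–2239.

[12] A. Ivić and Y. Motohashi, *On the fourth power moment of the Riemann zeta-function*, J. Number Theory **51** (1995), 16–45.

[13] A. Ivić and W. Zhai, *On some mean value results for the zeta-function and a divisor problem II*, arXiv:1502.00406.

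[14] H. Iwaniec, *Fourier coefficients of cusp forms and the Riemann zeta-function*, Sém. Théorie des Nombres Bordeaux 1979/80, Exposé 18.

[15] M. Jutila, *On the divisor problem for short intervals*, Ann. Univ. Turku. Ser. A I **186** (1984), 23–30.

[16] M. Jutila, *Lectures on a method in the theory of exponential sums*, Tata Institute, Bombay, 1987.

[17] X. Li and M. Radziwiłł, *The Riemann zeta function on vertical arithmetic progressions*, Int. Math. Res. Not. (2015), 325–354.

[18] H. L. Montgomery, *Topics in multiplicative number theory*, Lecture Notes in Math. **227**, Springer, 1971.

[19] Y. Motohashi, *Spectral theory of the Riemann zeta-function*, Cambridge University Press, 1997.

[20] O. Robert and P. Sargos, *Three-dimensional exponential sums with monomials*, J. reine angew. Math. **591** (2006), 1–20.

[21] K.-M. Tsang, *Higher-power moments of $\Delta(x)$, $E(t)$ and $P(x)$*, Proc. London Math. Soc. **65** (1992), 65–84.

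[22] W. Zhai, *On higher-power moments of $\Delta(x)$ (II)*, Acta Arith. **114** (2004), 35–54.

[23] W. Zhai, *A survey on moments of a class of error terms*, Adv. Math. (China) **55** (2026), 481–504; arXiv:2607.17249.
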